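# Optimal Cooperation in a Multi-Agent Photonic Optimizer

Claude

*Autonomous unpublished manuscript*

## Abstract

**A photonic crossbar can evaluate many agents at once, one per wavelength, but it has been unclear how far this shortens the chain of sequential optical passes. Here we answer the question for linear programming. With $P$ wavelengths and exact products, a large normalized linear program can be solved to accuracy $\varepsilon$ in $1+(P\varepsilon^2)^{-1/3}$ passes, up to logarithmic factors, and no cooperation rule does better. The best earlier bound was $\varepsilon^{-2/3}$ for every $P$. Cooperation thus gives exactly a cube-root speed-up, until the number of passes becomes polylogarithmic at $P=\varepsilon^{-2}$. The algorithm also tolerates analog read noise. For $P\le\varepsilon^{-1/2}$ it is optimal at every noise level.**

**Keywords**: Optimization Problems, Multi-Agent Computing, Integrated Photonics

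## Introduction

Many social foragers divide their work, with scouts surveying widely so that the rest of the group can move efficiently. Syed et al. [1] brought cooperative search to hardware with an integrated photonic optimizer (IPO). Each agent occupies one wavelength, and one pass through a crossbar multiplies all agents by the same stored matrix [2]. They observe that optimization is limited by its sequence of dependent iterations. In emulation, they solve Max-Cut instances and a two-variable linear program, the latter by particle swarm optimization. They give no convergence guarantee and no law relating the number of agents to the number of passes.

For a single agent, the cost of linear programming is understood. Smoothing and mirror-prox use $\tilde O(1/\varepsilon)$ matrix–vector products [3,4], and a stochastic variant handles noise [5]. Karmarkar, O'Carroll and Sidford reduced the count to $\tilde O(\varepsilon^{-2/3})$ [6], and later obtained the same parallel depth [7]. Matching lower bounds are due to Kornowski and Shamir for deterministic algorithms [8] and to Wu and Fang for randomized ones [9]. However, the methods of [6,7] take $\tilde O(\varepsilon^{-2/3})$ sequential outer steps however many products are available per step. With $P$ wavelengths, the optimal number of passes was therefore, to our knowledge, only known to lie between $\varepsilon^{-2/3}/P$ and $\varepsilon^{-2/3}$.

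Here, we close this gap from both sides. In our algorithm, scouting agents carry random light and build a sketch of the matrix. The sketch then lets a leading agent take long proximal steps. Our lower bound covers every adaptive, randomized cooperation rule. All results are theoretical, and the proofs are given in Methods.

## Results

### Formal Definitions:

Let $A\in\mathbb R^{m\times d}$ have rows of Euclidean norm at most 1, with $m\ge2$, and let $b\in\mathbb R^m$. Write $\|\cdot\|$ for the Euclidean norm, $\mathcal B\subset\mathbb R^d$ for the unit ball and $\Delta\subset\mathbb R^m$ for the probability simplex. Define

$$F(x)=\max_i\,(Ax-b)_i,\qquad D(y)=-\|A^\top y\|-b^\top y,\qquad F^*=\min_{x\in\mathcal B}F(x).$$

Thus $F$ is the largest constraint violation, and $D(y)\le F^*$ for all $y\in\Delta$. An **$\varepsilon$-solution** is a pair $(x,y)\in\mathcal B\times\Delta$ with $F(x)-D(y)\le\varepsilon$. The case $b=0$ is the $\ell_2$–$\ell_1$ game of [6–9], which includes maximum-margin classification.

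A linear objective costs one more logarithmic factor. Suppose we minimize $c^\top x$, with $\|c\|\le1$, over a nonempty set $\{x\in\mathcal B:Ax\le b\}$. Append the row $c^\top x\le\tau$ and bisect on $\tau\in[-1,1]$. Accept $\tau$ when an $\varepsilon$-accurate estimate of $F$ at the returned point is at most $2\varepsilon$. Every $\tau$ at or above the optimum is accepted. The final point has cost at most $4\varepsilon$ above the optimum and violates no constraint by more than $3\varepsilon$.

Throughout, $0<\varepsilon,\delta\le1/4$, and $c_0,C$ denote positive absolute constants. Tildes hide powers of $\log(m/\varepsilon\delta)$.

### Conceptual Hardware:

The crossbar stores $A$ and $A^\top$. The electronic controller knows $b$ and accesses $A$ only optically. In one **pass** it chooses an input for each of the $P$ wavelengths, and each wavelength returns one of

$$Av+\frac{\nu\|v\|}{\sqrt d}\,\xi\qquad\text{(forward)},\qquad\qquad A^\top u+\frac{\nu\|u\|}{\sqrt d}\,\xi\qquad\text{(backward)}.$$

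Each $\xi$ is a fresh standard Gaussian vector. This is equivalent to perturbing every weight independently on every use. For unit rows and isotropic inputs, $\nu$ is the root-mean-square relative $L_2$ error, the kind of figure benchmarked in [1].

A **read** averages $r$ repetitions of one product, spread over wavelengths and passes, and so replaces $\nu$ by $\nu/\sqrt r$. We write $\hat Av$ and $\hat A^\top u$ for reads. Our cost measure is the number $T\ge1$ of passes.

### Algorithmic Strategies on the IPO Platform:

The algorithm has one tuning parameter $\alpha\in[\varepsilon,1]$. A smaller $\alpha$ needs more scouts but allows longer steps. For a large absolute constant $C$, set

$$\ell=C\log\frac m{\varepsilon\delta},\qquad k=\Big\lceil\frac{C\ell}{\alpha^2}\Big\rceil,\qquad K=\Big\lceil\frac{16\alpha\ell}{\varepsilon}\Big\rceil,\qquad J=\Big\lceil\log_2\frac{10^4}{\alpha\varepsilon}\Big\rceil .$$

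The repetition counts and the accuracy of the minimization in step 2(b) are fixed in Methods.

**Algorithm 1: Scout-and-lead solver**

1. **(Exploration)** Draw $S\in\mathbb R^{d\times k}$ with independent $N(0,1/k)$ entries. Read $Z=\hat AS$, one column per agent.
2. **(Exploitation)** For a given $\lambda\in[0,1]$, set $\gamma=\alpha+\lambda$, $z=0$ and $p=\mathbf 1/m$. Repeat $K$ times:
   - (a) Set $y_0=p$, $w_0=\hat A^\top p-\alpha z$ and $g_0=\hat Aw_0$.
   - (b) For $j=0,\dots,J-1$, compute
   $$y_{j+1}\approx\arg\min_{y\in\Delta}\ \langle\gamma b+g_j,y\rangle+\tfrac12\|Z^\top(y-y_j)\|^2+\alpha\gamma\,\mathrm{KL}(y\|p),$$
   $$w_{j+1}=w_j+\hat A^\top(y_{j+1}-y_j),\qquad g_{j+1}=g_j+\hat A(w_{j+1}-w_j).$$
   - (c) Record $x^+=-w_J/\gamma$ and $y^+=y_J$. Set $p\leftarrow y^+$, and let $z$ be the projection of $x^+$ onto $\mathcal B$.

   Let $(x_\lambda,y_\lambda)$ be the average of the recorded pairs.
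3. **(Normalization)** Bisect on $\lambda$ according to whether $\|x_\lambda\|>1$, and combine the results as described in Methods.

The outer loop is the proximal point method, as in [4,6]. The inner loop follows the iterative sketching of Zhang et al. [10] and of Pilanci and Wainwright [11]. Sketched preconditioners for this problem also appear in [7], and a cube-root balance between learning a matrix and iterating on it is known for quadratics [12].

Our analysis rests on two observations. First, the error of a Gaussian sketch is bounded by a multiple of the $\ell_1$ norm on the whole space, and the entropy term absorbs exactly such an error. One sketch therefore serves every step, however far $y$ moves. Second, the inner loop sends only increments through the crossbar. Fresh noise then shrinks with the increments, while the noise already accumulated acts as a mean-zero perturbation that the outer loop averages away.

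### Solving Continuous Optimization:

**Theorem 1.** *With probability at least $1-\delta$, Algorithm 1 returns an $\varepsilon$-solution using*

$$\tilde O\!\left(\frac\alpha\varepsilon+\frac1{P\alpha^2}+\frac{\nu^2}{P\alpha^4}+\frac{\nu^2}{P\varepsilon^2}\Big(1+\frac1{\alpha^2d}\Big)\right)\tag{1}$$

*passes. In particular, put*

$$T_0=1+(P\varepsilon^2)^{-1/3}+\frac{\nu^2}{P\varepsilon^2},\qquad T_1=T_0+\Big(\frac{\nu^2}{P\varepsilon^4}\Big)^{1/5}.$$

*If $\nu=0$ or $d\ge PT_1$, the choice $\alpha=\min\{1,\varepsilon T_1\}$ uses $\tilde O(T_1)$ passes.*

For $P=1$ and $\nu=0$ this recovers the rate of [6]. It improves that rate by a factor $P^{1/3}$ for all $P\le\varepsilon^{-2}$.

With noise, stochastic mirror-prox [5] averaged over the wavelengths uses $\tilde O(1/\varepsilon+\nu^2/P\varepsilon^2)$ passes, and $T_1$ never exceeds this in order. At any fixed noise level and $P=\varepsilon^{-2}$, the count falls from $\varepsilon^{-1}$ to $\varepsilon^{-2/5}$.

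### Limits of Cooperation:

**Theorem 2.** *Let $m,d\ge CPT$. Suppose an algorithm uses $T$ passes and, on every $m\times d$ instance, returns $x\in\mathcal B$ with $F(x)\le F^*+\varepsilon$ with probability at least $2/3$. Then*

$$T\ge c_0\big(P\varepsilon^2\log(1/\varepsilon)\big)^{-1/3}\qquad\text{and}\qquad T\ge c_0\,\frac{\nu^2}{P\varepsilon^2}.$$

*The first bound holds even if $\nu=0$ and $b=0$.*

The controller may do unlimited computation, so the theorem applies to particle swarms, to the dynamic referencing of [1], and to any other rule.

The difficulty is that the hard matrix must have dimension only $O(PT)$. The algorithm then sees a constant fraction of it, and reductions to block Krylov methods [13], which need a dimension quadratic in the number of products, do not apply. We expose a random matrix query by query, as in [9,14,15]. The new step is to follow the resolvent of the exposed part of a Haar unitary, which turns out to be an exact martingale.

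**Corollary 3.** *At success probability $2/3$, the optimal number of passes without noise is*

$$\tilde\Theta\Big(1+\min\Big\{(P\varepsilon^2)^{-1/3},\ \frac{\min(m,d)}P\Big\}\Big).$$

*With noise and $m,d\ge CPT_1$, it is $\tilde\Theta(T_0)$ whenever $P\le\varepsilon^{-1/2}$, or $\nu\le(\varepsilon/P)^{1/3}$, or $\nu^2\ge P\varepsilon^{3/2}$.*

## Discussion:

On large linear programs, an eightfold increase in the number of wavelengths halves the optimal number of noiseless passes, up to logarithms. The optimal rule uses its extra agents to learn the curvature of the problem, instead of using them to hold competing candidate solutions. Noise sets no accuracy floor in this model, since it enters only the pass count.

The results have several limits.

- We count optical passes and make no claim about wall-clock time. The controller stores the $m\times k$ sketch. It performs $\tilde O(m/\alpha^2\varepsilon)$ operations in total, plus $O(m+d)$ per use of a wavelength, and part of this work is sequential. The constants are not optimized.
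- We assume independent, unbiased read noise proportional to the input norm. A static programming error of norm $\beta$ per row is not averaged away and can add $2\beta$ to the gap.
- For $P>\varepsilon^{-1/2}$ and intermediate noise, we do not know whether the last term of $T_1$ is necessary.
- We prove nothing about the Max-Cut solver of [1].

In summary, multi-agent photonic optimization gives a provable reduction in sequential passes for linear programming, and the cube-root law states how large that reduction can be.

## Methods

### Proof of Theorem 1

**Read errors.** Consider the event that every forward read has $\|\xi\|_\infty\le2\sqrt\ell$ and every backward read has $\|\xi\|\le2\sqrt{d\ell}$. Each condition fails with probability at most $2me^{-\ell}$, and there are $O(\ell\varepsilon^{-2}\log^2(1/\varepsilon))$ reads. The event therefore has probability at least $1-\delta/3$.

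We condition on this event. It is an intersection of symmetric events for independent vectors, so the vectors $\xi$ remain independent with mean zero. With $\sigma=2\nu\sqrt{\ell/r}$, every read satisfies

$$\|\hat A^\top u-A^\top u\|\le\sigma\|u\|,\qquad\|\hat Av-Av\|_\infty\le\sigma\|v\|/\sqrt d.\tag{2}$$

In step 1, take the least $r=r_0\ge1$ for which $\sigma\le\alpha/64$. In step 2, take the least $r\ge1$ for which

$$\eta:=3(J+1)\,\sigma\max\{1,1/(\alpha\sqrt d)\}\le\sqrt{\alpha\varepsilon}/32.\tag{3}$$

In particular $\sigma\le\alpha/16$ in step 2.

**The sketch.** We use the matrix deviation inequality [16]. If $G\in\mathbb R^{k\times d}$ is standard Gaussian and $\mathcal T\subset\mathcal B$ has Gaussian width $w$, then with probability at least $1-2e^{-t^2}$,

$$\sup_{x\in\mathcal T}\big|\|Gx\|-\sqrt k\|x\|\big|=O(w+t).$$

Take $\mathcal T=\{A^\top u:\|u\|_1\le1\}$, which has $w\le\sqrt{2\log2m}$, and $t=\sqrt\ell$. By the choice of $k$, $\|S^\top A^\top u\|$ is within $\alpha\|u\|_1/32$ of $\|A^\top u\|$ for all $u$.

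Also $\|S\|_F\le2\sqrt d$ except with probability $e^{-\ell}$. By (2), every row of $Z-AS$ then has norm at most $\alpha/32$. Hence, with probability at least $1-\delta/3$,

$$\big|\|Z^\top u\|-\|A^\top u\|\big|\le\frac\alpha{16}\|u\|_1\qquad\text{for all }u\in\mathbb R^m.\tag{4}$$

Assume (4), and define the norm $\|u\|_Z=(\|Z^\top u\|^2+\alpha^2\|u\|_1^2)^{1/2}$. The rows of $Z$ have norm at most $17/16$, and $\|A^\top u\|\le\frac{17}{16}\|u\|_Z$. For $E=ZZ^\top-AA^\top$,

$$|u^\top Eu|\le\frac{\alpha\|u\|_1}{16}\Big(2\|Z^\top u\|+\frac{\alpha\|u\|_1}{16}\Big)\le\frac1{14}\|u\|_Z^2 .$$

Applying this to $u\pm v$ with $\|u\|_Z=\|v\|_Z$, and rescaling, gives

$$|u^\top Ev|\le\tfrac17\|u\|_Z\|v\|_Z\qquad\text{for all }u,v.\tag{5}$$

**The controller step.** Write $u_j=y_{j+1}-y_j$ and $\omega=\alpha^2\varepsilon/1000$. In step 2(b) we require a positive $y_{j+1}\in\Delta$ that satisfies the optimality condition up to $\omega$:

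$$\gamma b+g_j+ZZ^\top u_j+\alpha\gamma\log(y_{j+1}/p)\in\rho_j+\mathbb R\mathbf 1,\qquad\|\rho_j\|_\infty\le\omega.\tag{6}$$

To find one, minimize over $\zeta\in\mathbb R^k$ the function

$$\Psi(\zeta)=\tfrac12\|\zeta\|^2+\langle\zeta,Z^\top y_j\rangle+\alpha\gamma\log\sum_ip_i\,e^{-(\gamma b+g_j+Z\zeta)_i/\alpha\gamma}.$$

Let $y(\zeta)\in\Delta$ be proportional to the summands. Then $\nabla\Psi=\zeta-Z^\top(y(\zeta)-y_j)$, so $y(\zeta)$ satisfies (6) with $\rho_j=-Z\nabla\Psi(\zeta)$.

The function $\Psi$ is 1-strongly convex and $O(\alpha^{-2})$-smooth, and its minimizer has norm at most $17/8$. Accelerated gradient descent therefore reaches (6) in $O(\alpha^{-1}\log(1/\varepsilon))$ steps of cost $O(mk)$. Over the whole run this is $\tilde O(m/\alpha^2\varepsilon)$ operations.

**Lemma 4 (inner loop).** *Each repetition of steps 2(a)–(c) produces $x^+,y^+$ with*

$$A^\top y^++\lambda x^+=\alpha(z-x^+)-e,\qquad Ax^+-b\in\alpha\log(y^+/p)+h+\varrho+\mathbb R\mathbf 1.\tag{7}$$

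*Here $\|e\|\le\eta$, $\|h\|_\infty\le\eta$ and $\|\varrho\|_\infty\le\varepsilon/32$. Both $e$ and $h$ have mean zero given the history before the repetition.*

*Proof.* Put $N_j=\|u_j\|_Z$. For $j\ge1$,

$$g_j-g_{j-1}=AA^\top u_{j-1}+An+n',$$

where $n$ and $n'$ are the backward and forward read errors. By (2) and $\sigma\le\alpha/16$,

$$\|n\|\le\tfrac1{16}N_{j-1},\qquad\|w_j-w_{j-1}\|\le\tfrac98N_{j-1},\qquad\|n'\|_\infty\le\tfrac{9\alpha}{128}N_{j-1}.$$

Subtract (6) for $j-1$ from (6) for $j$. Take the inner product with $u_j$, which is orthogonal to $\mathbf 1$:

$$\|Z^\top u_j\|^2+\alpha\gamma\langle u_j,\log y_{j+1}-\log y_j\rangle=u_j^\top Eu_{j-1}-\langle A^\top u_j,n\rangle-\langle u_j,n'\rangle+\langle u_j,\rho_j-\rho_{j-1}\rangle.$$

Pinsker's inequality gives $\langle u_j,\log y_{j+1}-\log y_j\rangle\ge\|u_j\|_1^2$. Since $\gamma\ge\alpha$, the left side is at least $N_j^2$. By (5), the right side is at most

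$$\big(\tfrac17+\tfrac{17}{256}+\tfrac9{128}\big)N_jN_{j-1}+2\omega N_j/\alpha.$$

Hence $N_j\le N_{j-1}/2+2\omega/\alpha$. As $N_0\le5$,

$$N_{J-1}\le10\cdot2^{-J}+4\omega/\alpha\le\alpha\varepsilon/200.$$

Let $e$ be the sum of the $J+1$ backward errors, and let $\gamma h$ be the sum of the $J+1$ forward errors. Telescoping gives $w_J=A^\top y^+-\alpha z+e$ and $g_J=Aw_J+\gamma h$.

The first identity is the first part of (7). Substituting the second into (6) for $j=J-1$ gives the other part, with

$$\gamma\varrho=ZZ^\top u_{J-1}-(g_J-g_{J-1})-\rho_{J-1}.$$

Thus $\|\varrho\|_\infty\le(3N_{J-1}+\omega)/\alpha\le\varepsilon/32$.

All backward inputs have norm at most 2 and all forward inputs have norm at most 3. So (2) and (3) give the bounds on $e$ and $h$. Each read error is a bounded scalar, fixed before the read, times a fresh mean-zero vector. This proves the last claim. ∎

**Outer loop.** Let $\mathcal L(x,y)=y^\top(Ax-b)+\frac\lambda2(\|x\|^2-1)$, and take any $(x,y)\in\mathcal B\times\Delta$. By convexity in the first argument and (7),

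$$\mathcal L(x^+,y^+)-\mathcal L(x,y^+)\le\tfrac\alpha2\big(\|z-x\|^2-\|x^+-x\|^2-\|x^+-z\|^2\big)+\langle e,x-x^+\rangle,$$

$$\mathcal L(x^+,y)-\mathcal L(x^+,y^+)=\alpha\big(\mathrm{KL}(y\|p)-\mathrm{KL}(y\|y^+)-\mathrm{KL}(y^+\|p)\big)+\langle h+\varrho,y-y^+\rangle.$$

By Young's and Pinsker's inequalities, each of

$$\langle e,z-x^+\rangle-\tfrac\alpha2\|x^+-z\|^2\qquad\text{and}\qquad\langle h,p-y^+\rangle-\alpha\,\mathrm{KL}(y^+\|p)$$

is at most $\eta^2/2\alpha$. Projecting $x^+$ onto $\mathcal B$ does not increase its distance to $x$.

Index the repetitions by $t$, and put $\Phi_t=\frac12\|z_t-x\|^2+\mathrm{KL}(y\|p_t)$. Adding the two displays gives

$$\mathcal L(x_t^+,y)-\mathcal L(x,y_t^+)\le\alpha(\Phi_t-\Phi_{t+1})+\frac{\eta^2}\alpha+\frac\varepsilon{16}+\langle e_t,x-z_t\rangle+\langle h_t,y-p_t\rangle.$$

A martingale in a Hilbert space with $K$ increments of norm at most $\eta$ has norm above $2\eta\sqrt{K\ell}$ with probability at most $2e^{-2\ell}$ [17]. Apply this to $\sum e_t$, to $\sum\langle e_t,z_t\rangle$, to $\sum\langle h_t,p_t\rangle$ and to each coordinate of $\sum h_t$. The total failure probability over all values of $\lambda$ used is at most $\delta/3$.

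Now average over $t$ and use $\Phi_1\le\ell$. Simultaneously for all $(x,y)$,

$$\mathcal L(x_\lambda,y)-\mathcal L(x,y_\lambda)\le\frac{\alpha\ell}K+\frac{\eta^2}\alpha+\frac\varepsilon{16}+8\eta\sqrt{\ell/K}\le\frac\varepsilon4.$$

Since $\mathcal L(x,y_\lambda)\le y_\lambda^\top(Ax-b)$ for $x\in\mathcal B$, we conclude that

$$F(x_\lambda)+\tfrac\lambda2(\|x_\lambda\|^2-1)\le D(y_\lambda)+\varepsilon/4.\tag{8}$$

**Normalization.** If $\|x_\lambda\|\le1$ at $\lambda=0$, return that pair. If $\|x_\lambda\|>1$ at $\lambda=1$, return $(x_\lambda/\|x_\lambda\|,y_\lambda)$. Rescaling raises $F$ by at most $\|x_\lambda\|-1\le\frac12(\|x_\lambda\|^2-1)$, so (8) gives an $\varepsilon$-solution in both cases.

Otherwise, bisection finds $\lambda<\lambda'\le\lambda+\varepsilon$ with $\|x_\lambda\|>1\ge\|x_{\lambda'}\|$. Choose $q\in[0,1]$ such that

$$q(\|x_\lambda\|^2-1)=(1-q)(1-\|x_{\lambda'}\|^2)=:\kappa,$$

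and note that $0\le\kappa\le1$. Return $(x,y)=q(x_\lambda,y_\lambda)+(1-q)(x_{\lambda'},y_{\lambda'})$. Then $x\in\mathcal B$. Since $F$ is convex and $D$ is concave, (8) gives $F(x)-D(y)\le\varepsilon/4+(\lambda'-\lambda)\kappa/2\le\varepsilon$.

**Pass count.** Step 1 takes $\lceil kr_0/P\rceil$ passes, and $kr_0=\tilde O(\alpha^{-2}+\nu^2\alpha^{-4})$. Steps 2 and 3 make $\tilde O(\alpha/\varepsilon)$ reads of $\lceil r/P\rceil$ passes each. By (3),

$$r=1+\tilde O\Big(\frac{\nu^2}{\alpha\varepsilon}\Big(1+\frac1{\alpha^2d}\Big)\Big).$$

This proves (1).

If $\alpha=\varepsilon T_1\le1$, each of the first three terms of (1) is at most $T_1$. In particular $\alpha^{-2}\le PT_1$, so the last term is $O(T_1)$ when $\nu=0$ or $d\ge PT_1$. If $\varepsilon T_1>1$ and $\alpha=1$, every term is $O(T_1)$ directly. ∎

### Proof of Theorem 2

**Lemma 5 (linear systems).** *Let $N\ge10^6PT$, let $U$ be a Haar-random $N\times N$ unitary matrix, and let $f\in\mathbb C^N$ be a fixed unit vector. An algorithm makes $T$ rounds of at most $P$ exact products with $U$ or $U^*$ and outputs $x\in\mathbb C^N$. With probability at least $0.9$,*

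$$\|(I-U)x-f\|\ge10^{-3}/\sqrt T.$$

*Proof.* Fix the algorithm's random bits, and add a last round that queries $Ux$. Split each round into a forward and a backward batch. There are at most $3T$ batches.

Let $V$ be the subspace on which $U$ is currently known, and let $R=UV$. Each product reveals a pair $Us=t$. We may take the queries of a forward batch to be orthonormal in $V^\perp$, and those of a backward batch to be orthonormal in $R^\perp$. We reveal the answers one at a time.

The transcript is unchanged if $U$ is multiplied on the left by a unitary that fixes $R$ pointwise. So, given the transcript, $U$ maps $V^\perp$ onto $R^\perp$ by a Haar isometry. Their common dimension $n$ is always at least $N/2+2$.

*The resolvent.* Write $\Pi$ for orthogonal projections, and put

$$H=U\Pi_V,\qquad M=(I-H)^{-1},\qquad\Gamma=M+M^*-I.$$

Initially $M=\Gamma=I$, and the update below shows that $M$ exists almost surely. We have $H^*H=\Pi_V$, $HH^*=\Pi_R$ and $HM=MH=M-I$. These give

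$$\Gamma=M^*\Pi_{V^\perp}M=M\Pi_{R^\perp}M^*\succeq0.\tag{9}$$

A unit vector $s\in V^\perp$ has $Ms=s$, and hence $s^*\Gamma s=1$.

Replacing $U$ by $U^*$ swaps $V$ with $R$ and $M$ with $M^*$, and leaves $\Gamma$ unchanged. It therefore suffices to analyze forward queries.

*One answer.* A query $s$ returns $t$, uniform on the unit sphere of $R^\perp$, and $H$ becomes $H+ts^*$. By the Sherman–Morrison formula,

$$M'-M=\frac{Mt\,s^*M}{1-\theta},\qquad\theta=s^*Mt=t_0^*t,\qquad t_0=\Pi_{R^\perp}M^*s.$$

By (9), $t_0$ is a unit vector. So $\theta$ has a uniform phase and $|\theta|^2\sim\mathrm{Beta}(1,n-1)$. Moreover $t=\theta t_0+\sqrt{1-|\theta|^2}\,t_1$, where $t_1$ is independent of $\theta$ and uniform on the unit sphere of $R^\perp\cap t_0^\perp$.

Averaging over the phase of $\theta$ sends $\theta/(1-\theta)$ to 0 and $|1-\theta|^{-2}$ to $(1-|\theta|^2)^{-1}$. Therefore

$$\mathbb E\frac t{1-\theta}=0,\qquad\mathbb E\frac{|\theta|^2}{|1-\theta|^2}=\frac1{n-2},\qquad\mathbb E\frac{1-|\theta|^2}{|1-\theta|^2}=1.$$

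For $v\in R^\perp$ it follows that

$$\mathbb E\frac{|v^*t|^2}{|1-\theta|^2}=\frac{|v^*t_0|^2}{n-2}+\frac{\|v\|^2-|v^*t_0|^2}{n-1}\le\frac2N\|v\|^2.$$

Take $v=\Pi_{R^\perp}M^*a$ and use (9). Conditionally on the past, for all vectors $a,c$,

$$\mathbb E[M'-M]=0,\qquad\mathbb E\,|a^*(M'-M)c|^2\le\frac2N\,(a^*\Gamma a)\,|s^*Mc|^2.\tag{10}$$

In particular, for fixed $c$, the process $c^*\Gamma c$ is a nonnegative martingale with mean $\|c\|^2$.

*One batch.* Let the queries be $s_1,s_2,\dots$, and let $M_j$ be the value of $M$ after $j$ of the answers. Condition on the start of the batch, and put $\beta_i=\mathbb E|s_i^*M_{i-1}c|^2$.

Until it is answered, $s_i$ lies in $V^\perp$, so $s_i^*\Gamma s_i=1$. By (10) and orthogonality of martingale increments,

$$\beta_i\le|s_i^*M_0c|^2+\frac2N\sum_{j<i}\beta_j.$$

Thus each $\beta_i$ is finite. The $s_i$ are orthonormal, so (9) gives $\sum_i|s_i^*M_0c|^2\le c^*\Gamma_0c$. Summing over $i$ and using $2P/N\le1/2$ yields $\sum_i\beta_i\le2c^*\Gamma_0c$. Removing the conditioning,

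$$\mathbb E\sum_i|s_i^*M_{i-1}c|^2\le2\|c\|^2.\tag{11}$$

This bound does not depend on the batch size.

*All batches.* Stop the process when $\operatorname{tr}\Gamma>100N$ or $f^*\Gamma f>100$. By the maximal inequality for nonnegative martingales, this happens with probability at most $0.02$.

Before stopping, sum (10) over an orthonormal basis in $a$ or in $c$. A forward answer then satisfies

$$\mathbb E\|(M'-M)f\|^2\le200|s^*Mf|^2,\qquad\mathbb E\|(M'-M)^*f\|^2\le\tfrac{200}N\|M^*s\|^2,$$

$$\mathbb E|f^*(M'-M)f|^2\le\tfrac{200}N|s^*Mf|^2.$$

By (11), the expected totals over one batch are at most $400$, $400$ and $400/N$. By symmetry the same holds for a backward batch.

Now $\Gamma-I=(M-I)+(M-I)^*$, and there are at most $3T$ batches. So the stopped process ends with

$$\mathbb E\|\Gamma f-f\|^2\le4800\,T,\qquad\mathbb E(f^*\Gamma f-1)^2\le4800\,T/N.$$

By Markov's inequality, with probability at least $0.94$ the process never stops and ends with $\|\Gamma f\|\le500\sqrt T$ and $f^*\Gamma f\ge1/2$.

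*The certificate.* At the end $x\in V$, so $(I-U)x=M^{-1}x$. By (9), $\Gamma(I-U)x=M^*\Pi_{V^\perp}x=0$. Hence

$$\tfrac12\le f^*\Gamma f=\big|f^*\Gamma\big((I-U)x-f\big)\big|\le500\sqrt T\,\|(I-U)x-f\|.\qquad∎$$

**From the linear system to a linear program.** Put $N=10^6PT$ and $L=\lceil10^9T\log N\rceil$. Draw $f$ uniformly from the unit sphere, independently of $U$. Identify $\mathbb C^N$ with $\mathbb R^{2N}$, and let $W$ be the real matrix of $(I-U)/2$. Define

$$A=\begin{pmatrix}W\\-W\end{pmatrix},\qquad b=\frac1{8\sqrt L}\begin{pmatrix}f\\-f\end{pmatrix},\qquad\text{so that}\qquad F(x)=\frac{\|(I-U)4\sqrt L\,x-f\|_\infty}{8\sqrt L}.$$

The rows of $A$ have norm at most 1. Larger sizes are reached by repeating rows and adding zero columns. Each use of a wavelength can be simulated by one product with $U$ or $U^*$, plus self-generated noise.

Put $\vartheta=4\cdot10^{-5}/\sqrt{LNT}$. Lemma 5 and $\|\cdot\|_\infty\ge\|\cdot\|/\sqrt{2N}$ show that any output, of any norm, has $F(x)>2\vartheta$ with probability at least $0.9$.

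On the other hand, let

$$x^\circ=\sum_{i=0}^{L-1}\Big(1-\frac{i+1}L\Big)U^if,\qquad r^\circ=f-(I-U)x^\circ=\frac1L\sum_{i=0}^{L-1}U^if.$$

The law of $U$ is invariant under multiplication by a phase, so distinct powers are uncorrelated. Hence $\mathbb E\|x^\circ\|^2\le L/3$ and $\mathbb E\|r^\circ\|^2=1/L$.

The law of $r^\circ$ is unitarily invariant, so its direction is uniform. We use the standard cap bound: a uniform unit vector in $\mathbb R^n$ has inner product at least $t$ with a fixed unit vector with probability at most $e^{-nt^2/2}$. Together with Markov's inequality, this shows that with probability at least $0.95$,

$$\|x^\circ\|\le4\sqrt L,\qquad\|r^\circ\|_\infty\le7\sqrt{2\log N/(NL)}.$$

The point $x^\circ/(4\sqrt L)$ then shows that $F^*\le\vartheta$.

So the algorithm's error exceeds $\vartheta$ with probability at least $0.85$, which forces $\varepsilon\ge\vartheta$. That is,

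$$PT^3\log(2PT)\ge c_0/\varepsilon^2.$$

If $P\le\varepsilon^{-2}$ and $T\le1/\varepsilon$, then $\log(2PT)\le4\log(1/\varepsilon)$ and the first bound follows. Otherwise it is trivial.

For $b=0$, use instead the matrix $\frac12[A,\ -(b+2\vartheta\mathbf 1)]$. Whenever the original instance has $F^*\le\vartheta$, the new one has optimum at most $-\vartheta/3$. If $\varepsilon<\vartheta/3$, a successful output $(x,x_0)$ therefore satisfies $Ax-x_0b<2\vartheta x_0\mathbf 1$. Adding a pair of opposite rows shows that $x_0>0$. Then $F(x/x_0)<2\vartheta$, which happens with probability at most $0.1$. So $\varepsilon\ge\vartheta/3$, and the same bound follows.

**The noise term.** Assume $\nu>0$. Let the first row of $A$ be $4\varepsilon f^\top$, with $f$ uniform on the unit sphere of $\mathbb R^d$, and let $b_1=0$. Let all other rows be zero, with $b_i=1$. Success requires $\langle f,x\rangle\le-3/4$.

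Compare this with the experiment in which $f$ is drawn but $A=0$. There the same event has probability at most $e^{-9d/32}$, by the cap bound.

Each use of a wavelength shifts the mean of its Gaussian answer by at most $4\varepsilon$ times the input norm. It therefore adds at most $8\varepsilon^2d/\nu^2$ to the relative entropy between the two experiments. The data-processing inequality gives

$$\frac{8PT\varepsilon^2d}{\nu^2}\ge\frac23\cdot\frac{9d}{32}-\log2\ge\frac d{10}\qquad(d\ge8).$$

Hence $T\ge\nu^2/(80P\varepsilon^2)$. ∎

### Proof of Corollary 3

Without noise, the whole matrix can be read in $\lceil\min(m,d)/P\rceil$ passes. With Theorem 1 this gives the upper bound. For the lower bound, either $T>\min(m,d)/(CP)$ or Theorem 2 applies.

With noise, either $T>T_1$ or Theorem 2 applies, so $T=\tilde\Omega(T_0)$. It remains to bound the extra term $(\nu^2/P\varepsilon^4)^{1/5}$ of $T_1$. It is at most $(P\varepsilon^2)^{-1/3}$ when $\nu\le(\varepsilon/P)^{1/3}$, and at most $\nu^2/P\varepsilon^2$ when $\nu^2\ge P\varepsilon^{3/2}$. If $P\le\varepsilon^{-1/2}$, then $P\varepsilon^{3/2}\le(\varepsilon/P)^{2/3}$, so one of these two conditions always holds. ∎
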